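\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\bo}{\mathsf{o}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bB}{\mathsf{B}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\bf Packing three-vertex paths in cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda(G)$ be the largest number of vertex-disjoint paths of order $3$ in a graph $G$. We prove that $\lambda(G)\ge(4n-4)/15$ for every connected cubic graph on $n$ vertices, and that $\lambda(G)\ge\lceil(4n-2)/13\rceil$ for every $2$-connected cubic graph on $n\ge20$ vertices. Each bound is attained for infinitely many $n$. Thus the proportion of the vertices that such paths can always cover is asymptotically $4/5$ in the first class and $12/13$ in the second. The previous lower bounds were $117/152$ and $9/11$.

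\bigskip\noindent
Keywords: Path packing, path factor, cubic graph, subcubic graph, edge cut.

\noindent
Classifications: 05C70, 05C38.
\end{abstract}

\section{Introduction}

A \emph{packing} of a graph $G$ will mean a set of vertex-disjoint paths in $G$, each with three vertices. The paths need not be induced. We write $\lambda(G)$ for the size of a largest packing, and $d(G)=|V(G)|-3\lambda(G)$ for the number of vertices that it misses. A packing that misses no vertex is a \emph{$P_3$-factor}. Kelmans and Mubayi \cite{KM} asked how large $\lambda(G)$ must be when $G$ is cubic. We answer this for connected and for $2$-connected graphs.

\begin{theorem}\label{t:conn}
If $G$ is a connected cubic graph of order $n$, then $\lambda(G)\ge(4n-4)/15$.
\end{theorem}

\begin{theorem}\label{t:2conn}
If $G$ is a $2$-connected cubic graph of order $n$, then $d(G)\le\max\{2,(n+6)/13\}$. In particular, $\lambda(G)\ge\lceil(4n-2)/13\rceil$ when $n\ge20$.
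\end{theorem}

In \S\ref{s:sharp} we give infinitely many graphs that attain each of these bounds on $\lambda(G)$. Neither bound extends to disconnected graphs, since disjoint copies of $K_4$ have $\lambda(G)=n/4$.

Kelmans and Mubayi \cite{KM} proved that every cubic graph has $\lambda(G)\ge n/4$, so that three quarters of the vertices can be covered. Kosowski, Ma{\l}afiejski and \.Zyli\'nski \cite{KMZ} raised the proportion to $117/152$ for connected cubic graphs with more than $16$ vertices. Kosowski and \.Zyli\'nski \cite{KZ} obtained $9/11$ for $2$-connected cubic graphs with more than $8$ vertices. To our knowledge these were the best bounds available.

Much of the interest in the question comes from a conjecture of Akiyama and Kano \cite{AK} and of Kelmans \cite{Kel3}, that every $3$-connected cubic graph of order divisible by $3$ has a $P_3$-factor. Kelmans gave many equivalent forms of this conjecture \cite{Kel3} and showed that it fails for $2$-connected graphs \cite{Kel2}. We do not settle it. However, Theorem~\ref{t:2conn} also improves the best proportion that we know of for $3$-connected graphs, from $9/11$ to $12/13$.

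Our approach comes from the work of Akbari, Horsley and Wanless \cite{AHW} on induced path factors. They enlarge their problem to subcubic graphs and prove that a minimal counterexample has no small edge cut. To control how paths meet such a cut, they complete one side with a small gadget and apply the induction hypothesis to the completed graph. We do the same, with short pendant paths as the gadgets. Since $d(G)\equiv|V(G)|\pmod3$, the resulting inequalities can be rounded, and this makes them strong enough for sharp bounds. Giving extra weight to vertices of degree $2$ is also a familiar device, used for instance in \cite{DKM,WYY} to find short tours in subcubic graphs.

We set up notation and our replacement operation in \S\ref{s:prelim}. Theorem~\ref{t:conn} is proved in \S\ref{s:conn} and Theorem~\ref{t:2conn} in \S\ref{s:2conn}, each as a special case of a result on subcubic graphs. The extremal graphs are in \S\ref{s:sharp}.

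\section{Preliminaries}\label{s:prelim}

Graphs are finite and simple unless we call them multigraphs. A graph is \emph{subcubic} if its maximum degree is at most $3$. A subcubic graph of order at least $3$ is $2$-connected exactly when it is connected and bridgeless. Note that $d(G)\le2$ if $G$ has a hamilton path.

\begin{lemma}\label{l:cycle}
Let $G$ be a cycle with leaves attached at two distinct vertices. If $3$ divides $|V(G)|$, then $G$ has a $P_3$-factor.
\end{lemma}

\begin{proof}
Let the leaves be attached at $s$ and $t$. The interiors of the two arcs between $s$ and $t$ have orders congruent to $1$ and $1$, or to $2$ and $0$, modulo $3$. Form a path from $s$, its leaf and a neighbour on the cycle, and do likewise at $t$. Take the neighbours from different arcs in the first case, and both from the first arc in the second case. What remains of each arc is a path of order divisible by $3$.
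\end{proof}

\begin{definition}
Let $\C$ be the class of graphs obtained from a $2$-connected subcubic graph $K$, the \emph{core}, by attaching pendant paths with one or two new vertices at some of the vertices of degree $2$. A vertex of degree $3$ in $K$ is a \emph{branch vertex}. A vertex of degree $2$ in $K$, together with its pendant path, is a \emph{bead}. A bead has type $\bo$, $\bA$ or $\bB$ according as its pendant path has $0$, $1$ or $2$ vertices.
\end{definition}

A \emph{string} is a sequence of beads whose core vertices are joined in a path, and we write it as a word in $\bo,\bA,\bB$. If the core is not a cycle, the maximal strings join pairs of branch vertices, and we call them \emph{threads}. An edge between two branch vertices counts as an empty thread, and is called a \emph{free edge}. The \emph{skeleton} is the cubic multigraph whose vertices are the branch vertices and whose edges are the threads. If the skeleton is $3$-edge-connected, then either it has two vertices or it is simple and $3$-connected. In the latter case, two of its triangles can share an edge only if it is $K_4$.

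Give vertices of degree $3$, $2$ and $1$ the \emph{weights} $1$, $4$ and $13$, and let $\Phi(G)$ be the total weight of $G\in\C$. For a subgraph $W$ of $G$, we compute $\Phi(W)$ using degrees in $G$. The beads $\bo$, $\bA$ and $\bB$ weigh $4$, $14$ and $18$. Each weight is $1$ modulo $3$ and has the same parity as the degree. Hence
\begin{equation}\label{e:cong}
\Phi(G)\text{ is even, and }\ \Phi(G)\equiv|V(G)|\equiv d(G)\pmod3.
\end{equation}

\begin{lemma}\label{l:string}
Every string $S$ satisfies $13d(S)\le\Phi(S)+18$.
\end{lemma}

\begin{proof}
We use induction on the length of $S$. If $S$ contains a bead $\bB$, use that bead as one path and apply induction to both sides of it. Otherwise, if $S$ starts with one of the strings $T=\bo\bo\bo$, $\bo\bA$, $\bA\bo$, $\bA\bA$ or $\bo\bo\bA$, note that $13d(T)\le\Phi(T)$ and apply induction to the rest. The remaining strings are the empty string, $\bo$, $\bo\bo$ and $\bA$, for which $13d-\Phi$ is $0$, $9$, $18$ and $12$.
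\end{proof}

Let $W$ be a graph with two \emph{terminals} $s$ and $t$, possibly equal. The terminals of a string are its first and last core vertices. Let $W(p,q)$ be obtained by attaching pendant paths with $p$ new vertices at $s$ and $q$ new vertices at $t$. For the empty string, $W(p,q)$ is a path of order $p+q$. Put $d_W(p,q)=d(W(p,q))$. Adding three vertices to a pendant path increases $\lambda$ by exactly $1$, so we may read $p$ and $q$ modulo $3$. We call $(p,q)$ a \emph{state}. Increasing $p$ or $q$ by $1$ increases $d_W(p,q)$ by at most $1$, and $d_W(p,q)\equiv|V(W)|+p+q\pmod3$.

We will use the following strings as replacements, where $j,i,k\in\{0,1,2\}$.
\[
\begin{array}{c|c|l}
Z&\text{weight}&\text{key states}\\ \hline
\bo^j&4j&\text{the three states with }p+q+j\equiv0\\
\bo^i\bA\bo^k&14+4(i+k)&(1-i,-k)\text{ and }(-i,1-k)\\
\bo^i\bB\bo^k&18+4(i+k)&(-i,-k)
\end{array}
\]
Suppose that $W$ is an induced subgraph of $G$, joined to the rest of $G$ only by edges $sa$ and $tb$ with $a\ne b$. To \emph{replace} $W$ by $Z$, we delete $W$, add $Z$, and join its terminals to $a$ and $b$. If $Z$ is empty we add the edge $ab$, and we do this only when $a$ and $b$ are not already adjacent.

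\begin{lemma}\label{l:replace}
Let $G'$ be obtained from $G$ by replacing $W$ by a string $Z$ from the table. If $d_W\le\ell$ at every key state of $Z$, then $d(G)\le d(G')+\ell$.
\end{lemma}

\begin{proof}
We first claim that for each $(p,q)$ there is a key state $(p_0,q_0)$ with
\[
d_Z(p,q)\ge\big((p-p_0)\bmod3\big)+\big((q-q_0)\bmod3\big).
\]
For $Z=\bo^j$, take $q_0=q$. For the other two rows we may shift the state and assume that $i=k=0$ and $0\le p,q\le2$. Then $\lambda(Z(p,q))\le1$, so $d_{\bB}(p,q)\ge p+q$ and $d_{\bA}(p,q)\ge p+q-1$. Also $d_{\bA}(0,0)=2$. The claim follows, and it implies that $d_W(p,q)\le d_Z(p,q)+\ell$ for all states.

Take a largest packing of $G'$, and consider those of its paths that meet $Z$ (or that use $ab$, if $Z$ is empty). Their parts outside $Z$ form two disjoint paths starting at $a$ and $b$, of orders $p,q\in\{0,1,2\}$ say. So they form a packing of a copy of $Z(p,q)$. Exchange them for a largest packing of the corresponding copy of $W(p,q)$ in $G$. This misses at most $\ell$ more vertices.
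\end{proof}

Write $\partial S$ for the set of edges leaving a vertex set $S$. Two edges are \emph{separating} if they lie in a common $3$-edge-cut. Deleting two edges that are not separating from a $3$-connected cubic graph leaves a $2$-connected graph.

\begin{lemma}\label{l:cuts}
Let $H$ be a $3$-connected cubic graph.
\begin{itemize}
\item[\rm(i)] If two edges of a $3$-edge-cut meet at $v$, then the cut is $\partial\{v\}$.
\item[\rm(ii)] Let $xy$ be an edge, let $e$ be another edge at $x$, and let $yy_1,yy_2$ be the other edges at $y$. If $\partial S$ is a $3$-edge-cut containing $e$ and $yy_1$, and $x\in S$, then $y,y_2\in S$. Moreover, at most one of the pairs $\{e,yy_1\}$ and $\{e,yy_2\}$ is separating.
\item[\rm(iii)] Let $x$ have distinct neighbours $y$ and $z$, and let $yy'$ and $zz'$ be edges with $y',z'\notin\{x,y,z\}$. Then at most one of the pairs $\{xz,yy'\}$ and $\{xy,zz'\}$ is separating.
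\end{itemize}
\end{lemma}

\begin{proof}
For (i), moving $v$ across the cut leaves a cut with at most two edges, which must be empty.

For the other parts we use submodularity: if $|\partial S|=|\partial T|=3$, $S\cap T\ne\varnothing$ and $S\cup T\ne V(H)$, then $|\partial(S\cap T)|=3$.

In (ii), neither $xy$ nor $yy_2$ lies in $\partial S$, since (i) would give $\partial S=\partial\{y\}$, which omits $e$. So $y,y_2\in S$. Suppose that $\partial T$ is a $3$-edge-cut containing $e$ and $yy_2$, with $x\in T$. The other end of $e$ is outside $S\cup T$. Hence $\partial(S\cap T)$ is a $3$-edge-cut containing $e$, $yy_1$ and $yy_2$, contrary to (i).

In (iii), suppose that the two pairs lie in $3$-edge-cuts $\partial S$ and $\partial T$ respectively, with $x\in S\cap T$. By (i), both cuts are matchings. So the third neighbour of $x$ lies in $S\cap T$. Also $y\in S$ and $y\notin T$, which gives $y'\notin S\cup T$. Thus $\partial(S\cap T)$ is a $3$-edge-cut containing exactly two edges at $x$, contrary to (i).
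\end{proof}

\section{Packings of connected subcubic graphs}\label{s:conn}

Theorem~\ref{t:conn} is the case $m=3n/2$ of the following result.

\begin{theorem}\label{t:subcubic}
A connected subcubic graph $G$ with $n$ vertices and $m$ edges has $15\lambda(G)\ge n+2m-4$.
\end{theorem}

\begin{proof}
Put $f(G)=n+2m-15\lambda(G)$. Suppose that $G$ has minimum order subject to $f(G)\ge5$. Clearly $n\ge3$.

Suppose first that deleting a bridge $r_1r_2$ leaves components $G_1$ and $G_2$, each of order at least $3$, with $r_i\in V(G_i)$. Then $f(G_1)+f(G_2)\ge3$ and $f(G_i)\le4$, so we may assume that $f(G_1)\ge2$ and $f(G_2)\ge-1$. Attaching a leaf to $G_1$ at $r_1$ adds $3$ to $n+2m$. By the minimality of $G$, it must increase $\lambda$. In the same way, attaching a pendant path with two vertices to $G_2$ at $r_2$ adds $6$ to $n+2m$, and so must increase $\lambda$. At most one path of a packing meets $r_2$ or this pendant path, so $\lambda(G_2-r_2)=\lambda(G_2)$. Letting $r_2$ serve as the leaf at $r_1$, we find that $\lambda(G)\ge\lambda(G_1)+\lambda(G_2)+1$. Hence $f(G)\le4+4+2-15$, a contradiction.

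So every bridge cuts off at most two vertices. If $G$ is a tree, then $n\le7$, since otherwise some edge at a centroid has at least three vertices on each side. But then $f(G)\le19-15$. Hence $G$ has a cycle, and it follows that $G\in\C$. Let $K$ be its core.

To get a contradiction it suffices to find a nonempty set $X\subseteq V(G)$ such that $G-X$ is connected or empty and
\begin{equation}\label{e:X}
|X|+2e_X\le15\lambda(G[X]),
\end{equation}
where $e_X$ is the number of edges that meet $X$. We find $X$ by \emph{growing}. If $X\subset V(K)$ is nonempty and $K-X$ is nonempty and connected, then $X$ has a neighbour $y$ in $K-X$ for which $K-X-y$ is connected or empty. This is clear if $K-X$ has no cut vertex. Otherwise, since $K$ is $2$-connected, each end block of $K-X$ has a non-cut vertex adjacent to $X$.

If $G$ has a bead $\bB$, take it as $X$. Then $|X|=3$ and $e_X=4$. Failing that, suppose that $G$ has a bead $\bA$ with core vertex $r$. Grow $\{r\}$ by a vertex $y$, and let $X$ consist of $r$, $y$ and any leaves attached to them. Then $|X|\le4$ and $e_X=5$. In both cases \eqref{e:X} holds, so we may assume that $G=K$. If $G$ has a vertex of degree $2$, grow it twice. This gives a connected set $X$ with $|X|=3$ and $e_X\le6$, as required.

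Finally, let $G$ be cubic. As $f(K_4)=1$, we have $G\ne K_4$. Thomassen and Toft \cite{TT} proved that every connected graph of minimum degree at least $3$ has an induced cycle $C$ for which $G-V(C)$ is connected. At least two vertices lie outside $C$, because $G\ne K_4$. Grow $V(C)$ at most twice to obtain a set $X$ whose size is divisible by $3$. Then $G[X]$ either has a hamilton path or is spanned by a graph covered by Lemma~\ref{l:cycle}, so it has a $P_3$-factor. It has at least $|X|$ edges, so $e_X\le2|X|$ and \eqref{e:X} holds.
\end{proof}

\section{Packings of $2$-connected graphs}\label{s:2conn}

A cubic graph of order $n$ has weight $n$, so Theorem~\ref{t:2conn} is a special case of the next result.

\begin{theorem}\label{t:main}
Let $G\in\C$ with $d(G)\ge3$. Then $13d(G)\le\Phi(G)+6$ if $G$ is cubic, and $13d(G)\le\Phi(G)$ otherwise.
\end{theorem}

Order the graphs in $\C$ lexicographically, first by $|E|-|V|$, then by weight, and then by the order of the core. Throughout this section, $G$ is a smallest counterexample to Theorem~\ref{t:main}. Thus $d(G)\ge3$ and $13d(G)>\Phi(G)$. If $G'\in\C$ is smaller than $G$ and not cubic, then
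\begin{equation}\label{e:IH}
d(G')\le2\quad\text{or}\quad13d(G')\le\Phi(G').
\end{equation}
By \eqref{e:cong}, the second alternative holds whenever $\Phi(G')\ge22$.

We call such a $G'$ a \emph{reduction with loss $\ell$} if $d(G)\le d(G')+\ell$ and $\Phi(G')+13\ell\le\Phi(G)$. By \eqref{e:IH}, no reduction has loss $0$, and no reduction has weight $22$ or more.

We first deal with long runs of vertices of degree $2$, and with cores that are cycles.

\begin{lemma}\label{l:ooo}
Let $G'\in\C$ be $G$ or smaller than $G$. Suppose that $G'$ contains a string $\bo\bo\bo$, whose outside neighbours are $a$ and $b$. Then $d(G')\le2$ or $13d(G')\le\Phi(G')-6$. We may replace $6$ by $12$ if $a$ and $b$ are not adjacent branch vertices and some vertex outside the string has degree less than $3$. In particular, $G$ contains no string $\bo\bo\bo$.
\end{lemma}

\begin{proof}
If the core is a cycle of length at most $5$, then $G'$ has a hamilton path. Otherwise $a\ne b$. If $a$ and $b$ are not adjacent, replace the string by an edge. This lowers the weight by $12$ and does not decrease $d$. Now apply Theorem~\ref{t:main} to the resulting smaller graph, which is not cubic under the extra hypothesis. If $a$ and $b$ are adjacent, then both are branch vertices. Deleting the string then gives a smaller non-cubic graph in $\C$ of weight $\Phi(G')-6$, and we apply \eqref{e:IH}.
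\end{proof}

\begin{lemma}\label{l:notcycle}
The core of $G$ is not a cycle, and $|V(G)|\ge9$.
\end{lemma}

\begin{proof}
Suppose that the core is a cycle. If $G$ contains $\bB$ or $\bo\bA$, use this string of weight $18$ as one path. Lemma~\ref{l:string}, applied to the rest, gives $13d(G)\le\Phi(G)$. Otherwise all beads have the same type. If it is $\bo$, then $d(G)\le2$. If there are $k\ge3$ beads, all of type $\bA$, then pairing consecutive beads gives $d(G)\le(k+3)/2\le k$, while $\Phi(G)=14k$.

So the core is not a cycle, and $G$ has at least $n+1$ edges, where $n=|V(G)|$. Theorem~\ref{t:subcubic} gives $15\lambda(G)\ge3n-2$, which implies $d(G)\le2$ when $n\le8$.
\end{proof}

Let $H$ be the skeleton of $G$, and suppose for now that $H$ has a $2$-edge-cut. Delete from the core an edge $e$ on one of the two threads of the cut. The bridges of the remaining graph all separate the ends of $e$. So $G$ is a \emph{necklace}: a cyclic sequence of \emph{parts}, in which consecutive parts are joined by single edges. Each part is either a bead or a \emph{block}, by which we now mean a $2$-connected subgraph of the core together with its pendant paths. There is at least one block on each side of the cut. Each block has two distinct terminals, where it meets the neighbouring parts. Its weight is even and is congruent to its order modulo $3$.

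\begin{lemma}\label{l:blocks}
Let $Y$ be a block of a necklace of $G$, and let $\varphi=\Phi(Y)$. Then one of the following holds.
\begin{itemize}
\item[\rm(a)] $13d_Y(0,0)\le\varphi-9$, and $13d_Y\le\varphi+4$ at the states $(1,0)$, $(0,1)$ and $(2,2)$. Also $\varphi=12$ or $\varphi\ge22$.
\item[\rm(b)] $\varphi=16$, and $d_Y=1$ at the states $(0,0)$, $(1,2)$ and $(2,1)$.
\end{itemize}
Moreover, if $\varphi\le16$ then $d_Y$ vanishes at two states.
\end{lemma}

\begin{proof}
Put $c(p,q)=13d_Y(p,q)-\varphi$. The necklace has a second block, so for $0\le p,q\le2$ the graph $Y(p,q)$ is a non-cubic member of $\C$ that is smaller than $G$. Its weight is $\varphi+k_p+k_q$, where $k_0=3$, $k_1=13$ and $k_2=17$. By \eqref{e:IH}, either $d_Y(p,q)\le2$ or $c(p,q)$ satisfies the bound below, which is symmetric in $p$ and $q$.
\begin{equation}\label{e:table}
\begin{array}{c|cccccc}
(p,q)&(0,0)&(1,0)&(2,0)&(1,1)&(1,2)&(2,2)\\ \hline
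c(p,q)\le&6&16&20&26&30&34
\end{array}
\end{equation}

\textbf{Step 1.} \emph{We have $d_Y\ge3$ at some state.}
Suppose not, and let $j\in\{0,1,2\}$ be congruent to $\varphi$ modulo $3$. Then $d_Y=0$ at the key states of $\bo^j$. If $j\ge1$ then $\varphi\ge4j$, since $\varphi$ is even and exceeds $2$. So replacing $Y$ by $\bo^j$ gives a reduction with loss $0$. If $j=0$ then $\varphi\ge6$. If the two outside neighbours of $Y$ are adjacent, then $G-V(Y)$ is a reduction with loss $0$. If they are not, replace $Y$ by an edge. The result $G'$ has $d(G)\le d(G')$ and $\Phi(G')\le\Phi(G)-6$, which contradicts the choice of $G$ even if $G'$ is cubic.

\textbf{Step 2.} \emph{We have $\varphi\ge12$. If $\varphi=12$, then $d_Y$ vanishes at $(1,2)$ or at $(2,1)$.}
By Step~1, \eqref{e:table} and the congruences for $\varphi$, the only way to have $\varphi<12$ is to have $\varphi=8$ and $d_Y(2,2)=3$. We treat first $\varphi=8$ and then $\varphi=12$, for all blocks of all necklaces. In each case we may therefore assume that no block is lighter than $Y$.

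Here $Y$ has no leaves and at most two beads. Let $H_Y$ be the skeleton of $Y$ with a new edge added between its terminals $s$ and $t$. Its order is divisible by $4$. Suppose that $H_Y$ has a $2$-edge-cut. The new edge is not in the cut, as $Y$ is $2$-connected. So the side avoiding $s$ and $t$ is a side of a $2$-edge-cut of $H$, and it contains a lighter block. Hence $H_Y$ is simple and $3$-connected.

At most two of the four threads of $Y$ at $s$ and $t$ are nonempty, so by symmetry we may assume that $t$ meets a free edge. From $Y(p,2)$ delete the path formed by $t$ and its two pendant vertices. What remains is a smaller non-cubic member of $\C$, of weight at most $\varphi-1+3+9+k_p$. This equals $36$ when $(\varphi,p)$ is $(8,2)$ or $(12,1)$. So \eqref{e:IH} gives $d_Y(p,2)\le2$, and hence $d_Y(p,2)=0$. This excludes $\varphi=8$ and proves the claim for $\varphi=12$.

\textbf{Step 3.} Let $Z$ be one of the strings $\bA$ and $\bo^i\bB\bo^k$. If $c\le-\Phi(Z)$ at each key state of $Z$, then replacing $Y$ by $Z$ gives a reduction. It retains another block, so its weight is at least $12+14$. We conclude that
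\begin{equation}\label{e:noZ}
c>-\Phi(Z)\text{ at some key state of }Z.
\end{equation}
If $\varphi=14$, then \eqref{e:table} forces $d_Y(1,0)=d_Y(0,1)=0$, contrary to \eqref{e:noZ} with $Z=\bA$. So $\varphi\ge12$ and $\varphi\ne14$. It follows that the bounds \eqref{e:table} also hold at the states where $d_Y\le2$.

Put $x=c(0,0)$. Then $x$ is a multiple of $3$, and $c(p,q)\equiv x+13(p+q)\pmod{39}$. By \eqref{e:table}, and by \eqref{e:noZ} with $Z=\bB$, we have $-15\le x\le6$.

If $x=6$, then \eqref{e:table} gives $c\le-20$ at $(1,0)$ and $(0,1)$, contrary to \eqref{e:noZ}.

If $x=3$, then \eqref{e:table} gives $c\le-10$ at $(2,0)$, $(1,1)$ and $(0,2)$. Replacing $Y$ by $\bo$ yields a smaller non-cubic graph $G'$ with $d(G)\le d(G')+\ell$, where $\Phi(G')+13\ell\le\Phi(G)-6$. Since $\Phi(G')\ge16$, we get $13d(G')\le\Phi(G')+6$ from \eqref{e:cong} and \eqref{e:IH}. This is a contradiction.

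Suppose that $x\in\{0,-3,-6\}$, and write $D=d_Y(0,0)$. Assume first that $D\ge2$. Let $Y^+$ be $Y$ with a new vertex joined to both terminals. It has weight $\varphi+4$, and $d(Y^+)\equiv D+1\pmod3$. If $d(Y^+)\ge D+1$, then \eqref{e:IH} gives $x\le-9$. So $d(Y^+)\le D-2$. By considering which edges at the new vertex a largest packing uses, we see that $d_Y\le D-2$ at one of the states $(1,0)$, $(0,1)$ and $(2,2)$. There $c\le-26$. These are the key states of $\bo\bo\bB$, $\bB\bo\bo$ and $\bo\bB\bo$, so \eqref{e:noZ} fails. Hence $D\le1$. As $\varphi=13D-x$ is even and at least $12$, we have $D=1$ and $\varphi=16$. Now \eqref{e:table} gives (b), and also $d_Y(2,0)=d_Y(0,2)=0$.

Finally, suppose that $x\in\{-9,-12,-15\}$. Then \eqref{e:table} gives $c\le x+13\le4$ at $(1,0)$, $(0,1)$ and $(2,2)$. If $d_Y(0,0)=0$ then $\varphi=12$, and otherwise $\varphi\ge22$. So (a) holds. When $\varphi=12$, Step~2 supplies a second state at which $d_Y$ vanishes.
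\end{proof}

\begin{lemma}\label{l:3conn}
The skeleton $H$ is $3$-edge-connected.
\end{lemma}

\begin{proof}
Suppose not, and consider a necklace of $G$. Each of its blocks has type (a) or (b), as in Lemma~\ref{l:blocks}.

Suppose first that $W$ is either a block of type (b), or a block of type (a) together with an adjacent bead $\bo$ of the necklace. In both cases there is an integer $\ell$ with $13\ell\le\Phi(W)$ such that $d_W\le\ell$ at $(0,0)$, $(1,2)$ and $(2,1)$. Every block satisfies $13d(Y)\le\Phi(Y)$. So if all parts outside $W$ are blocks, then packing them and $W$ separately gives $13d(G)\le\Phi(G)$. Hence some part outside $W$ is a bead, and replacing $W$ by an edge gives a reduction $G'$. Its weight is at least $16$. For $G$ to be a counterexample we need $13d(G')>\Phi(G')$, so $\Phi(G')=20$ by \eqref{e:cong} and \eqref{e:IH}.

It follows that the necklace has exactly two blocks, that the block outside $W$ has weight at most $16$, and that the other parts are beads $\bo$, of which there is at least one. We can now repeat the argument starting from the second block. Thus both blocks have weight at most $16$. Then $\Phi(W)=16$ and $\Phi(G)=36$, so $3$ divides $|V(G)|$.

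By Lemma~\ref{l:blocks}, each of the two blocks has two states at which its function $d_Y$ vanishes. These states have the same sum modulo $3$, so they are the key states of a string $\bo^i\bA\bo^k$ whose order is congruent to that of the block. Replace both blocks by these strings. The result has a $P_3$-factor by Lemma~\ref{l:cycle}. So Lemma~\ref{l:replace} gives $d(G)=0$, a contradiction.

Therefore every block has type (a), and none is next to a bead $\bo$. Choose a block $Y$. If $Y$ is next to a block or a bead $\bB$, let $W$ consist of these two parts. Otherwise $Y$ lies between two distinct beads $\bA$. Let $W$ then consist of these three parts, so that $W\cong Y(2,2)$. In each case (a) gives $13d(W)\le\Phi(W)-18$. If some block lies outside $W$, then replacing $W$ by $\bB$ gives a reduction of weight at least $30$. If not, the rest of $G$ is a string, and Lemma~\ref{l:string} gives $13d(G)\le\Phi(G)$. Both are impossible.
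\end{proof}

We will use the following operation when $H$ is simple. Delete a branch vertex $x$, possibly with some vertices of its three threads. Suppose that what remains of each thread is a path with at most two vertices, hanging from the far end of that thread. Since $H-x$ is $2$-connected, the result lies in $\C$, and it is not cubic. Each of the three threads raises the weight of the surviving vertices by at most $9$. It raises it by exactly $3$ if what remains of the thread is nothing or a bead $\bA$.

\begin{lemma}\label{l:threads}
The skeleton $H$ is simple and $3$-connected, and every thread is empty, $\bo$, $\bo\bo$ or $\bA$. At each end of a thread $\bA$, the other two threads belong to $\{\bo,\bo\bo\}$.
\end{lemma}

\begin{proof}
Consider the following replacements within a thread, read in either direction, where $S$ is any string:
\[
\bo\bA\to\bB,\qquad \bB S\bB\to\bB,\qquad \bB\bA\to\bB\bo\bo,\qquad \bA\bA\bA\to\bB\bo\bo.
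\]
By Lemmas~\ref{l:string} and \ref{l:replace}, these are reductions with losses $0$, $d(S)$, $0$ and $1$. The resulting graph has a bead $\bB$ and its core is not a cycle, so its weight is at least $22$. Hence none of the replacements is available. Together with Lemma~\ref{l:ooo}, this shows that every thread is empty, $\bo$, $\bo\bo$, $\bA$, $\bA\bA$ or $\bo^i\bB\bo^k$ with $i,k\le2$. In the last case, deleting the bead $\bB$ changes the weight by at most $-18+9+9$ and gives a reduction with loss $0$. So that case does not occur.

Next suppose that $H$ is simple, and that $x$ is an end of a thread $\bA$ or $\bA\bA$. Suppose also that neither of the other two threads at $x$ is $\bA\bA$, and that one of them is empty or $\bA$. Delete the path formed by $x$ and the first bead of the given thread. The weight changes by at most $-15+3+3+9$, so we have a reduction with loss $0$. Hence there is no such $x$.

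If some thread is $\bA\bA$, then deleting it changes the weight by $-28+6$ and gives a reduction with loss $1$. By \eqref{e:IH} this forces $d(G)=3$, so $\Phi(G)$ is a multiple of $6$ below $39$. As $\Phi(G)\ge32$, we have $\Phi(G)=36$. The rest of $G$ then weighs $8$, so $H$ has $4$ or $8$ vertices and there is at most one other bead, of type $\bo$. An end of the thread is now a vertex $x$ of the kind just excluded.

So every thread has at most two vertices. If $H$ had only two vertices, then $|V(G)|\le8$, contrary to Lemma~\ref{l:notcycle}. The lemma follows.
\end{proof}

Call a branch vertex \emph{plain} if it meets three free edges, and \emph{full} if it meets none. Call it \emph{marked} if it meets two free edges and a thread $\bo$. A \emph{marked triangle} consists of three marked vertices joined by three free edges.

\begin{lemma}\label{l:types}
Every branch vertex of $G$ is full or lies in a marked triangle. Every nonempty thread has a full end.
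\end{lemma}

\begin{proof}
Deleting a free edge gives a smaller non-cubic graph in $\C$ of weight $\Phi(G)+6$. By \eqref{e:IH}, this shows that $G$ is not cubic. If an end of the deleted edge has two or more beads $\bo$ on its other threads, then the deletion creates a string $\bo\bo\bo$, and Lemma~\ref{l:ooo} gives a contradiction. With Lemma~\ref{l:threads}, this shows that every branch vertex is plain, marked or full.

Deleting two free edges that are not separating in $H$ gives a smaller graph in $\C$ of weight $\Phi(G)+12$. So Lemma~\ref{l:ooo} yields the following.
\begin{itemize}
\item[$(*)$] Suppose that deleting two free edges turns one end of each into a bead of a common string $\bo\bo\bo$, whose third bead is a bead of $G$. Then the edges are separating, or the outside neighbours of the string are joined by a free edge.
\end{itemize}

Suppose that a thread $\bo$ joins marked vertices $x$ and $y$. Let their free edges be $xx_1,xx_2$ and $yy_1,yy_2$. By Lemma~\ref{l:cuts}(ii) and $(*)$, some $x_iy_j$ is a free edge, say $x_1y_1$. Assume that $xx_1$ and $yy_2$ lie in a $3$-edge-cut $\partial S$ of $H$, with $x\in S$. Then $y_1\in S$, so the cut contains $x_1y_1$. It is therefore $\partial\{x_1\}$, and $y_2=x_1$. Two triangles of $H$ now share an edge, so $H=K_4$ and $|V(G)|=5$, which is impossible. Thus $xx_1$ and $yy_2$ are not separating, and $(*)$ shows that $x_2y_1$ is a free edge. By symmetry and repetition, all four pairs $x_iy_j$ are free edges. Then $|V(G)|=7$, again contrary to Lemma~\ref{l:notcycle}. So every nonempty thread has a full end.

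Let $x$ be marked, with free edges $xy$ and $xz$, and let $yy'$ be a second free edge at $y$. Deleting $xz$ and $yy'$ places $x$ and $y$ in a string $\bo\bo\bo$ with the bead next to $x$. One outside neighbour of this string is full, so it meets no free edge. By $(*)$, the pair $\{xz,yy'\}$ is separating. Lemma~\ref{l:cuts}(ii) now shows that $y$ is not plain, so it is marked. The same argument applies to $z$ and its second free edge $zz'$. By Lemma~\ref{l:cuts}(iii), $yz$ must be a free edge. So $x$ lies in a marked triangle.

Consequently, all neighbours of a plain vertex are plain. Since $G$ is connected and not cubic, it has no plain vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:types}, $G$ has a full vertex.

\textbf{Case 1.} Suppose that a thread $T$ joins two full vertices $x$ and $y$. For $v\in\{x,y\}$, let $\alpha(v)$ be the number of threads $\bA$ at $v$ other than $T$. Then $\alpha(v)\le1$ by Lemma~\ref{l:threads}, and we may assume that $\alpha(x)\ge\alpha(y)$.

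If $T$ is $\bo\bo$ or $\bA$, delete the path formed by $T$ and $x$. If $T$ is $\bo$, delete the path formed by $T$, $x$ and the first bead of another thread $\bo$ or $\bo\bo$ at $x$. In either case the weight rises by at most $-9+3+18-6\alpha(x)$. If $\alpha(y)=1$, delete also the leaf of the thread $\bA$ at $y$, which lowers the weight by $10$. With $\ell=\alpha(y)$, the resulting graph $G'\in\C$ satisfies $d(G)\le d(G')+\ell$ and
\[
\Phi(G')+13\ell\le\Phi(G)+12-6\alpha(x)+3\alpha(y)\le\Phi(G)+12.
\]

The graph $G'$ has a leaf, and it has a string $\bo\bo\bo$ centred at $y$. Suppose that the outside neighbours of this string are adjacent branch vertices. Then they lie in a marked triangle, and they also form a triangle of $H$ with $y$. This forces $H=K_4$ with only one full vertex, which is not the case. So Lemma~\ref{l:ooo} gives $13d(G')\le\Phi(G')-12$ or $d(G')\le2$. The former implies that $13d(G)\le\Phi(G)$. The latter implies that $\ell=1$ and $d(G)=3$. But $G$ then has two threads $\bA$, at least four other nonempty threads or branch vertices of total weight at least $12$, and hence $\Phi(G)\ge40$. This is a contradiction.

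\textbf{Case 2.} Otherwise, let $x$ be a full vertex. Its three threads end in marked triangles, so each of them is $\bo$. These triangles are distinct, since otherwise $H=K_4$ and $|V(G)|=7$. Delete the path formed by $x$ and two of its neighbouring beads. This changes the weight by $-9+3+3+9=6$. Let $y$ be the far end of one of the two deleted threads, and let $v$ and $w$ be the other vertices of its marked triangle. Delete the edge $vw$, which is parallel to the path through $y$ in the remaining core. The resulting graph $G'\in\C$ has $d(G)\le d(G')$ and $\Phi(G')=\Phi(G)+12$. In $G'$, the vertices $v,y,w$ form a string $\bo\bo\bo$ whose outside neighbours are beads. Lemma~\ref{l:ooo} gives $d(G)\le2$ or $13d(G)\le\Phi(G)$. This final contradiction completes the proof.
\end{proof}

\section{Extremal graphs}\label{s:sharp}

We finish by showing that Theorems~\ref{t:conn} and \ref{t:2conn} are sharp. The constructions are of a standard kind, and we claim no novelty for them. The first is modelled on the trees with pendant subdivided copies of $K_4$ in \cite{AHW}. For any $S\subseteq V(G)$, each path in a packing either meets $S$ or lies within a component of $G-S$. Therefore
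\begin{equation}\label{e:upper}
\lambda(G)\le|S|+\sum_D\big\lfloor|V(D)|/3\big\rfloor,
\end{equation}
where the sum is over the components $D$ of $G-S$.

\begin{theorem}
For each $k\ge0$ there is a connected cubic graph of order $n=30k+16$ with $\lambda(G)=(4n-4)/15$. For each even $h\ge4$ there is a $2$-connected cubic graph of order $n=13h$ with $\lambda(G)=\lceil(4n-2)/13\rceil$.
\end{theorem}

\begin{proof}
Let $J$ be $K_4$ with one edge subdivided. Copies of $J$ will be attached through their vertex of degree $2$. For $k=0$, join a single vertex to three copies of $J$, and let $S$ consist of that vertex. To pass from $k$ to $k+1$, remove one copy of $J$ and add an edge $xy$, joining $x$ to the former neighbour of that copy. Add three new vertices to $S$, one joined to $x$ and two joined to $y$, and join each of them to two new copies of $J$. The resulting cubic graph has order $30k+16$, and $|S|=3k+1$. The components of $G-S$ are $5k+3$ copies of $J$ and $k$ single edges. So \eqref{e:upper} gives $\lambda(G)\le8k+4=(4n-4)/15$.

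For the second family, start with a $2$-connected cubic graph on a vertex set $S$ of size $h$. Replace each edge $xy$ by a copy of the cube with one edge deleted, joining the two vertices of degree $2$ to $x$ and $y$ respectively. The result is cubic and $2$-connected, and has order $13h$. By \eqref{e:upper}, $\lambda(G)\le h+2(3h/2)=4h=\lceil(4n-2)/13\rceil$.

Theorems~\ref{t:conn} and \ref{t:2conn} give equality in both cases.
\end{proof}

The graphs in the second family have many $2$-edge-cuts. For $3$-connected cubic graphs, the conjecture of Akiyama, Kano and Kelmans predicts a much stronger bound, and it remains open whether even $d(G)=o(n)$ holds.

\end{document}
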